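\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\mm}{{\mathcal M}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short count of intersecting and cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $k$-subsets of $\{1,\ldots,n\}$ is \emph{intersecting} if it has no two disjoint members, and it is \emph{non-trivial} if no element lies in all its members. Frankl and Kupavskii found asymptotic formulas for the number of intersecting families, and for the number of non-trivial ones, when $n\ge 2k+2+2\sqrt{k\log k}$ and $k\to\infty$. We give a short proof of both formulas, which works already for $n\ge 2k+8\log k$. It rests on a local version of Bollob\'as's set-pair inequality, and the only result it quotes is Lov\'asz's form of the Kruskal--Katona theorem. Pairs of cross-intersecting families are counted along the way.
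\end{abstract}
MSC classification: 05D05

\section{Introduction}

Write $\binom{[n]}{k}$ for the set of $k$-subsets of $[n]=\{1,\ldots,n\}$. A family $\ff\subset\binom{[n]}k$ is \emph{intersecting} if no two of its members are disjoint. It is \emph{trivial} if some element belongs to all its members. Two families $\aaa\subset\binom{[n]}a$ and $\bb\subset\binom{[n]}b$ are \emph{cross-intersecting} if every member of $\aaa$ meets every member of $\bb$. Logarithms are natural.

For $n>2k$, an intersecting family has at most $\binom{n-1}{k-1}$ members by the Erd\H os--Ko--Rado theorem \cite{EKR}. A non-trivial one has at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members by the Hilton--Milner theorem \cite{HM}. One may ask whether the subfamilies of the extremal examples account for almost all families of each kind. Let $I(n,k)$ be the number of intersecting families in $\binom{[n]}k$, and let $I(n,k,\ge1)$ be the number of non-trivial ones. Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{BDD} determined $I(n,k)$ asymptotically for $n\ge 3k+8\log k$. Frankl and Kupavskii then treated both quantities.

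\begin{thm}[Frankl, Kupavskii \cite{FK}]\label{thmfk}
If $k\to\infty$ and $n\ge 2k+2+2\sqrt{k\log k}$, then
\begin{align}
\label{i1} I(n,k)&=(n+o(1))\,2^{\binom{n-1}{k-1}},\\
\label{i2} I(n,k,\ge1)&=(1+o(1))\,n\binom{n-1}{k}2^{\binom{n-1}{k-1}-\binom{n-k-1}{k-1}}.
\end{align}
\end{thm}

Formula \eqref{i1} was obtained independently, in a similar range, by Balogh, Das, Liu, Sharifzadeh and Tran \cite{BDL}. It was extended to $n\ge 2k+100\log k$ by Balogh, Garcia, Li and Wagner \cite{BGLW}, to $n\ge 2k+3$ by Yang \cite{Y}, and to $n=2k+2$ by Li \cite{Li}. These three extensions use graph containers and the Das--Tran removal lemma. They rely on Theorem~\ref{thmfk} for large $n$, and their main theorems do not include \eqref{i2}. Our purpose is to give a simple proof of the following statement, which contains Theorem~\ref{thmfk}.

\begin{thm}\label{thmi}
Formulas \eqref{i1} and \eqref{i2} hold for $k\to\infty$ and $n\ge 2k+8\log k$.
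\end{thm}

As in \cite{FK}, we count cross-intersecting pairs first. Such a pair is \emph{maximal} if no set can be added to either family. Put $T:=\binom{n-a+b-1}{n-a}$. Let $CI(n,a,b)$ be the number of all cross-intersecting pairs $(\aaa,\bb)$. Let $CI^*(n,a,b)$ be the number of those that have $\aaa\ne\emptyset$ and are contained in a maximal pair $(\aaa',\bb')$ with $|\aaa'|\le T$.

\begin{thm}\label{thmci}
Let $n\to\infty$, and let the positive integers $a,b$ satisfy $a+b\le n$ and
\begin{equation}\label{hyp}
\binom nb\ge n^5\binom{a+b}{b}.
\end{equation}
Put $c:=\max\{a,b\}$, and let $\delta_{ab}$ be $1$ for $a=b$ and $0$ otherwise. Then
\begin{align}
\label{ci1} CI(n,a,b)&=(1+\delta_{ab}+o(1))\,2^{\binom nc},\\
\label{ci2} CI^*(n,a,b)&=(1+o(1))\binom na 2^{\binom nb-\binom{n-a}b}.
\end{align}
\end{thm}

The assumptions of the corresponding theorem in \cite{FK} imply \eqref{hyp}.\footnote{They are $n\ge a+b+2\sqrt{c\log c}+2\max\{0,a-b\}$, $a,b\to\infty$ and $b\gg\log a$. It suffices to check $(n/(a+b))^b\ge n^5$ for the smallest such $n$, which is $O(c)$. There $b\log\frac n{a+b}$ is $\Omega(\sqrt{c\log c})$ if $a\le 2b$ and $\Omega(b)$ if $a>2b$, and both are $\gg\log c$.}
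In the arXiv version of \cite{FK}, formula \eqref{ci2} is stated for the number of pairs with $1\le|\aaa|\le T$. For $b>a$ this number equals $CI^*(n,a,b)$, because $T\ge\binom na$. In general that statement needs a correction, which is why we bound $|\aaa'|$ instead of $|\aaa|$. Indeed, for $a=b$ and $n\ge a2^{a+1}$ there are at least $(n/a)^T\ge2^{(a+1)T}$ pairs $(\aaa,\emptyset)$ with $|\aaa|=T$, whereas the main term of \eqref{ci2} is at most $\binom na2^{aT}$.

The plan of counting maximal families through small generating subfamilies comes from \cite{BDD}, and for pairs from \cite{FK}. In those papers the number of generators is bounded by $\binom{a+b}b$, using Bollob\'as's set-pair inequality \cite{Bo}. This bound is too weak when $\bb$ contains nearly all $b$-sets, so \cite{FK} treats three ranges of $|\aaa|$ by different counting arguments. Our main observation (Lemma~\ref{lemcount}) is that Bollob\'as's bound may be multiplied by the proportion of $b$-sets missing from $\bb$. One sum then covers all three ranges, and crude bounds on the sizes of the families suffice. In particular, we need neither the Frankl--Tokushige inequality \cite{FT} nor Frankl's degree theorem \cite{Fr}, which \cite{FK} uses in the versions of Kupavskii and Zakharov \cite{KZ}.

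Section~\ref{sec2} contains the proof of Theorem~\ref{thmci}, and Section~\ref{sec3} that of Theorem~\ref{thmi}.

\section{Cross-intersecting families}\label{sec2}

Let $n>a+b$. The \emph{gap} of a cross-intersecting pair $(\aaa,\bb)$ is $g:=\binom nb-|\bb|$. We put
\[
m:=n-a,\qquad r:=m-b,\qquad \lambda:=\frac rm,\qquad d:=\binom mb,\qquad G:=\binom{m+b-1}{b}.
\]
Thus $d$ is the number of $b$-sets disjoint from a given $a$-set, and $T=\binom{m+b-1}{m}=(1-\lambda)G$.

The one result we quote is Lov\'asz's form of the Kruskal--Katona theorem, applied to the complements of the members of $\aaa$.

\begin{thm}[Lov\'asz \cite{L}]\label{thmkk}
If $(\aaa,\bb)$ is cross-intersecting and $|\aaa|=\binom xm$ for a real $x\ge m$, then $g\ge\binom xb$.
\end{thm}

The ratio $\binom xm/\binom xb=\prod_{j=0}^{r-1}\frac{x-b-j}{m-j}$ increases for $x\ge m$, and it equals $1-\lambda$ at $x=m+b-1$. Hence
\begin{align}
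\label{k1} |\aaa|>T\quad&\Longrightarrow\quad g>G,\\
\label{k2} |\aaa|\le T\quad&\Longrightarrow\quad g-|\aaa|\ge\lambda g.
\end{align}
For $a=b$ we have $T=\binom{n-1}{a-1}=\binom na-G$, so \eqref{k1} gives
\begin{equation}\label{k3}
\min\{|\aaa|,|\bb|\}\le\binom{n-1}{a-1}\qquad (a=b).
\end{equation}

The key lemma says that there are few maximal pairs with a small gap. Its proof is Katona's permutation proof \cite{Ka} of Bollob\'as's inequality with one further observation, which concerns the first $b$ elements of the permutation.

\begin{lem}\label{lemcount}
Put $\theta:=\binom{a+b}b/\binom nb$. At most $2^{n\theta g}$ maximal pairs have gap at most $g$.
\end{lem}

\begin{proof}
Given such a pair $(\aaa,\bb)$, choose $A_1,\ldots,A_t\in\aaa$, with $t$ minimal, so that $\bb$ is the family of all $b$-sets that meet each $A_i$. These sets determine $\bb$, and $\bb$ determines $\aaa$. By minimality, for each $i$ there is a $b$-set $B_i$ that is disjoint from $A_i$ and meets all the other $A_j$.

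Order $[n]$ uniformly at random, and let $E_i$ be the event that all of $B_i$ precedes all of $A_i$. It has probability $1/\binom{a+b}b$. These events are pairwise disjoint: for $i\ne j$, an element of $B_i\cap A_j$ comes before an element of $B_j\cap A_i$ under $E_i$, and after it under $E_j$. Moreover, if $E_i$ occurs, then the first $b$ elements avoid $A_i$, so they form a set outside $\bb$. They form such a set with probability at most $g/\binom nb$. Therefore
\[
\frac{t}{\binom{a+b}b}\le\frac{g}{\binom nb},
\]
that is, $t\le\theta g$. There are at most $\big(\binom na+1\big)^{\theta g}\le2^{n\theta g}$ ways to choose at most $\theta g$ sets of size $a$.
\end{proof}

For the rest of the section assume \eqref{hyp}, that is, $\theta\le n^{-5}$. Comparing factors, we get
\[
d=\prod_{j=0}^{b-1}\frac{n-a-j}{b-j}\ge\prod_{j=0}^{b-1}\frac{n-j}{a+b-j}=\frac1\theta\ge n^5.
\]
As $d\le m^{\min\{b,r\}}$, it follows that $b,r\ge6$. In particular, $\lambda(1-\lambda)=br/m^2\ge1/n$. For $1\le j\le r$ we have $\binom{m+j}b/\binom{m+j-1}b=1+\frac b{r+j}\ge 1+\frac b{2r}\ge\lambda^{-1/2}$, and so
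\begin{equation}\label{dbound}
d\le\lambda^2\binom{m+4}b,\qquad d\le\lambda^3\binom{m+6}b.
\end{equation}

\begin{lem}\label{lemsize}
If $(\aaa,\bb)$ is cross-intersecting and $2\le|\aaa|\le T$, then $g-|\aaa|\ge d+g/n$.
\end{lem}

\begin{proof}
If $|\aaa|\ge\binom{m+4}m$, then Theorem~\ref{thmkk} and \eqref{dbound} give $d\le\lambda^2g$. By \eqref{k2}, we get $g-|\aaa|-d\ge\lambda(1-\lambda)g\ge g/n$.

Otherwise $|\aaa|\le m^4\le d/n\le g/n$. Take distinct $A,A'\in\aaa$ and $z\in A\setminus A'$. The family $\bb$ misses the $d$ sets that avoid $A$, and also the $\binom{m-1}{b-1}=db/m$ sets that contain $z$ and avoid $A'$. Hence $g\ge d(1+b/m)$, which gives $g-d\ge\frac b{m+b}\,g\ge2g/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmci}]
We first deduce \eqref{ci1} from \eqref{ci2}. We may assume that $a\le b$, since for $a>b$ we have $\binom na\ge\binom nb$, and \eqref{hyp} survives exchanging $a$ and $b$. As $d\ge n^5$, formula \eqref{ci2} gives $CI^*(n,a,b)=o\big(2^{\binom nb}\big)$. If $a<b$, then $T\ge\binom na$ and $CI(n,a,b)=2^{\binom nb}+CI^*(n,a,b)$. If $a=b$, then $2\cdot2^{\binom nb}-1$ pairs contain an empty family, and by \eqref{k3} there are at most $2CI^*(n,a,b)$ other pairs. This proves \eqref{ci1}.

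We turn to \eqref{ci2}. An $a$-set $A$, together with all the $b$-sets that meet it, forms a maximal pair: any other $a$-set is disjoint from one of these $b$-sets. Hence the pairs with $\aaa\ne\emptyset$ that lie in a maximal pair with $|\aaa'|=1$ number exactly $\binom na2^{\binom nb-d}$.

Every other pair counted by $CI^*(n,a,b)$ lies in a maximal pair with $2\le|\aaa'|\le T$, whose gap $g$ is at least $d$. By Lemma~\ref{lemcount}, at most $2^{g/n^4}$ maximal pairs have gap $g$. By Lemma~\ref{lemsize}, each of those in question satisfies $|\aaa'|+|\bb'|\le\binom nb-d-g/n$. So the number of remaining pairs is at most
\[
\sum_{g\ge d}2^{g/n^4}\,2^{\binom nb-d-g/n}\le2^{\binom nb-d}\sum_{g\ge n^5}2^{-g/(2n)}=o\big(2^{\binom nb-d}\big).\qedhere
\]
\end{proof}

\section{Intersecting families}\label{sec3}

Let $k$ be large and $n\ge2k+8\log k$. Put $N:=\binom{n-1}{k-1}$. Then
\begin{equation}\label{range}
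N\ge n^5\binom{2k-1}{k-1}.
\end{equation}
Indeed, $N/n^5$ increases with $n$. For $n=2k+\lceil8\log k\rceil$ we have $N/\binom{2k-1}{k-1}=(2-o(1))^{n-2k}\ge k^{5.5}$, because $8\log2>5.5$.

For $\ff\subset\binom{[n]}k$ and $i\in[n]$ write
\[
\ff(i):=\{F\setminus\{i\}:i\in F\in\ff\},\qquad \ff(\bar i):=\{F\in\ff:i\notin F\}.
\]
The \emph{degree} of $i$ is $|\ff(i)|$, and $\Delta(\ff)$ is the largest degree. If $\ff$ is intersecting, then $(\ff(\bar i),\ff(i))$ is a cross-intersecting pair on $n-1$ points, with gap $N-|\ff(i)|$. By \eqref{range}, all of Section~\ref{sec2} applies to the parameters $(n-1,k,k-1)$. For these parameters,
\[
\lambda=\frac{n-2k}{n-k-1},\qquad d=\binom{n-k-1}{k-1},\qquad T=\binom{n-3}{k-2},\qquad G=\binom{n-3}{k-1}\ge\frac N4.
\]

The next lemma is a weak form of Frankl's degree theorem \cite{Fr}. The operation in its proof is Daykin's shift \cite{D}. The idea of following the maximum degree through a sequence of shifts, and the bound on a single step, are taken from \cite{KZ}.

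\begin{lem}\label{lemdeg}
If $\ff\subset\binom{[n]}k$ is intersecting and $\Delta(\ff)\le N-G$, then $|\ff|\le N-\lambda^2G$.
\end{lem}

\begin{proof}
Let $1$ be an element of maximum degree. As long as $|\ff(\bar1)|>T$, we modify $\ff$ as follows. Choose $k$-sets $F\in\ff$ and $E\notin\ff$ with $1\in E\setminus F$ and with $|E\setminus F|$ minimal. (Such sets exist: take $F\in\ff(\bar 1)$ and any $E\ni1$ disjoint from $F$.) Put $U:=E\setminus F$ and $V:=F\setminus E$. Replace each $H\in\ff$ that has $H\cap(U\cup V)=V$ by $H':=(H\setminus V)\cup U$, unless $H'$ is already in $\ff$. If $t$ sets are replaced, then $t\ge1$, the size of the family is unchanged, and the degree of $1$ grows by $t$. No degree grows by more, so $1$ still has maximum degree.

\emph{The family stays intersecting.} All new sets contain $1$, so suppose that a new set $H'$ is disjoint from a retained set $K$. Then $K\cap U=\emptyset$, and $W:=K\cap V=K\cap H$ is non-empty. Choose $U_0\subset U$ with $1\in U_0$ and $|U_0|=|W|$. The set $(K\setminus W)\cup U_0$ belongs to $\ff$: for $W=V$ because $K$ was retained, and for $W\ne V$ by the minimality of $|E\setminus F|$. But this set is disjoint from $H\in\ff$, a contradiction.

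\emph{We have $t\le T$.} Fix $v\in V$. Consider the members of $\ff$ that contain $v$ but not $1$, and those that contain $1$ but not $v$. After deleting $1$ and $v$, they form two cross-intersecting families of $(k-1)$-sets on $n-2$ points. The first family is no larger than the second, since $1$ has maximum degree. By \eqref{k3}, it has at most $\binom{n-3}{k-2}=T$ members, and it accounts for all replaced sets.

The process stops with $|\ff(\bar1)|\le T$. The gap $g=N-|\ff(1)|$ is at least $G$ at the start, and by \eqref{k1} also before each step. So at the end $g\ge G-T=\lambda G$. Now \eqref{k2} gives $|\ff|=N-g+|\ff(\bar1)|\le N-\lambda g\le N-\lambda^2G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi}]
The number of trivial families lies between $n2^N-\binom n22^{\binom{n-2}{k-2}}$ and $n2^N$, so it is $(n+o(1))2^N$. Since $d\ge(n-1)^5$, the right-hand side of \eqref{i2} is $o(2^N)$. Hence it suffices to prove \eqref{i2}.

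\medskip
\emph{Lower bound.} Choose $i\in[n]$ and a $k$-set $S\not\ni i$, in $n\binom{n-1}k$ ways. There are $N-d$ sets of size $k$ that contain $i$ and meet $S$. Let $\hh$ be a uniformly random subfamily of them. Each $j\ne i$ is avoided by at least $\binom{n-3}{k-2}\ge n$ of these $N-d$ sets. So, with probability at least $1-n(n+1)2^{-n}$, every $j\ne i$ is avoided by at least two members of $\hh$. In that case $\hh\cup\{S\}$ is intersecting and non-trivial. It also determines $i$ and $S$, because $i$ is the only element avoided by exactly one member. This gives $(1-o(1))\,n\binom{n-1}k2^{N-d}$ distinct families.

\medskip
\emph{Upper bound.} Extend each non-trivial intersecting family $\ff$ to a maximal intersecting family $\mm$.

Suppose first that $|\mm(i)|\ge N-G$ for some $i$. A maximal pair containing $(\mm(\bar i),\mm(i))$ has gap at most $G$, so by \eqref{k1} its first family has at most $T$ members. As $\ff(\bar i)\ne\emptyset$, the pair $(\ff(\bar i),\ff(i))$ is counted by $CI^*(n-1,k,k-1)$. By \eqref{ci2}, the number of such families $\ff$ is at most
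\[
n\,CI^*(n-1,k,k-1)=(1+o(1))\,n\binom{n-1}k2^{N-d}.
\]

Otherwise $|\mm|\le N-\lambda^2G$ by Lemma~\ref{lemdeg}. Since $k\ge 8$, the second inequality of \eqref{dbound} gives $d\le\lambda^3G$, and hence
\[
\lambda^2G-d\ge\lambda^2(1-\lambda)G\ge\frac G{n^2}\ge\frac N{4n^2}.
\]
The pair $(\mm,\mm)$ is maximal. So Lemma~\ref{lemcount}, with $a=b=k$ and $g=\binom nk$, leaves at most $2^{n\binom{2k}k}$ choices for $\mm$, and $n\binom{2k}k\le2N/n^4$ by \eqref{range}. The number of families $\ff$ in this case is therefore at most
\[
2^{2N/n^4}\,2^{N-d-N/(4n^2)}=o\big(2^{N-d}\big).\qedhere
\]
\end{proof}

\end{document}
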